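\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{mainthm}{Theorem \ref{main}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}

\begin{document}
\title{On the design of networks surviving two vertex failures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fleischer, Jain and Williamson gave a 2-approximation for vertex-connectivity survivable network design when no requirement exceeds two. For requirements up to three the best known ratio has been $O(\log n)$, due to Chuzhoy and Khanna. We give a 14-approximation for this case, which also bounds the integrality gap of the standard relaxation. The proof arranges crossing vertex cuts in rings and colours the positions of each ring with three colours. We then deduce constant ratios for networks in which only some vertices and edges can fail.
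\end{abstract}

\section{Introduction and Definitions}

Survivable network design asks for a cheapest subgraph of a given graph in which prescribed pairs of vertices are joined by prescribed numbers of disjoint paths. When the paths need only be edge-disjoint, Jain \cite{Jain} showed that the problem has a 2-approximation. Much less is known when they must be internally vertex-disjoint. Write $n$ for the number of vertices and $k$ for the largest requirement.

Fleischer, Jain and Williamson \cite{FJW} obtained ratio 2 for $k\le2$. Chuzhoy and Khanna \cite{CK} obtained ratio $O(k^3\log n)$ in general. Under standard complexity assumptions some dependence on $k$ is unavoidable \cite{CCK}, but it is an open problem whether the dependence on $n$ can be removed. To our knowledge no ratio $o(\log n)$ was known for any fixed $k\geq3$.

Ratios independent of $n$ are known when the requirements have a special form. Nutov \cite{Nrooted} treated pairs sharing a common root, and Laekhanukit \cite{Lae} treated a uniform requirement on a set of terminals. For a uniform requirement on all vertices, Auletta, Dinitz, Nutov and Parente \cite{ADNP} gave ratio 2 when $k=3$. For larger $k$ see \cite{CV,N4} and the recent constant-factor results \cite{BN,span}. None of these covers arbitrary pairs.

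The difficulty lies in cuts which cross one another. Tutte \cite{Tutte} showed that crossing two-vertex cuts lie around polygons. Wilkes \cite{Wilkes} showed, for minimum vertex cuts of any size separating the ends of a graph, that crossing cuts break into half-cuts which can be arranged on a ring and recombined into new cuts. We take from that paper the plan of studying a class of crossing cuts through the cyclic order of its half-cuts. Our half-cuts are single vertices, and the new question is which of their recombinations a network is obliged to repair.

In this paper we settle the case $k=3$. We show that the half-cuts of a ring can be given three colours, so that the cuts with each combination of colours can be repaired at bounded cost, provided that the monochromatic cuts are repaired first. Splitting a problem into uncrossable families is the method of \cite{Nrooted}, and buying edges in order to make the remaining problem uncrossable is an idea used in \cite{CV}. We also show that the order matters: no splitting of the cuts into boundedly many uncrossable families exists at the outset. We do not settle the problem for $k\ge4$.

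\medskip

Let $G=(V,E)$ be a finite undirected graph, possibly with parallel edges, with costs $c_e\ge0$ and with an integer requirement $r(s,t)\ge0$ for each pair of distinct vertices. A subgraph is \emph{feasible} if it contains $r(s,t)$ distinct internally disjoint $s$--$t$ paths for every pair. We assume that $G$ is feasible.

A \emph{separation} of a set is a partition $\sigma=(A,X,B)$ of it into three parts, any of which may be empty. We call $A,B$ the \emph{sides} and $X$ the \emph{separator}, and we identify $(A,X,B)$ with $(B,X,A)$. It \emph{separates} $s,t$ if these lie in different sides. An edge \emph{covers} $\sigma$ if its ends lie in different sides, and $\delta(\sigma)$ denotes the set of such edges. By Menger's Theorem, an edge set is feasible if and only if its indicator vector $x$ satisfies
\begin{equation}\label{LP}
x(\delta(\sigma))\ \ge\ r(s,t)-|X|\qquad\text{whenever $\sigma=(A,X,B)$ separates $s,t$.}
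\end{equation}
Let $\tau$ be the minimum of $\sum c_ex_e$ over all $x\in[0,1]^E$ satisfying \eqref{LP}. Every feasible subgraph costs at least $\tau$. Our main result is the following.

\begin{mainthm}
There is a deterministic polynomial-time algorithm which, given an instance with all requirements at most three, finds a feasible subgraph of cost at most $14\tau$.
\end{mainthm}

The problem contains Steiner tree and so is APX-hard \cite{BP}. Thus only the value of the constant can be improved, unless $\mathrm{P}=\mathrm{NP}$.

\section{Preliminaries}

\begin{definition}
Let $\sigma=(A,X,B)$ and $\sigma'=(C,Y,D)$ be separations of the same set. Their \emph{corner} at $A\cap C$ is the separation with sides $A\cap C$ and $B\cup D$. Its separator is
\begin{equation}\label{cornersep}
(A\cap Y)\cup(X\cap Y)\cup(X\cap C).
\end{equation}
The corners at $A\cap D$, $B\cap C$ and $B\cap D$ are defined in the same way. The corners at $A\cap C$ and $B\cap D$ are \emph{opposite}, as are the other two. A family of separations is \emph{uncrossable} if, for any two members, some two opposite corners are members.
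\end{definition}

An edge covering a corner covers $\sigma$ or $\sigma'$. Hence an edge set which covers neither $\sigma$ nor $\sigma'$ covers none of their corners. We will use this repeatedly.

We need two results from \cite{FJW}. The second is the $\{0,1\}$-valued case of the theorem on covering positively skew-supermodular biset functions; for this formulation see \cite{CV} and \cite[Section 3]{N4}.

\begin{theorem}\label{two}
If all requirements are at most two, a feasible subgraph of cost at most $2\tau$ can be found in polynomial time.
\end{theorem}

\begin{theorem}\label{cover}
Let $\F$ be an uncrossable family of separations, and let $E'$ be a set of edges with nonnegative costs. Suppose that, given nonnegative weights on $E'$, one can find in polynomial time a member $\sigma$ of $\F$ minimizing the weight of $\delta(\sigma)$. If $y\in[0,1]^{E'}$ has $y(\delta(\sigma))\ge1$ for all $\sigma\in\F$, then one can find in polynomial time a subset of $E'$ covering every member of $\F$, of cost at most $2\sum c_ey_e$.
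\end{theorem}

From now on all requirements are at most three, and $x$ is an optimal solution of \eqref{LP}. Apply Theorem \ref{two} to the requirements $\min\{r,2\}$, obtaining an edge set $E_0$ of cost at most $2\tau$. Call a pair $s,t$ with $r(s,t)=3$ a \emph{demand}. It remains to give each demand a third path.

It is convenient to deal only with vertex cuts. Let $J$ be the graph obtained from $(V,E_0)$ by subdividing every edge once. The edges of $E-E_0$ keep their original ends, and we regard them as candidates for addition to $J$. Every demand is joined by two internally disjoint paths in $J$.

\begin{definition}
A separation of $V(J)$ is \emph{tight} if its separator has two elements, no edge of $J$ covers it, and it separates some demand. A \emph{cut} is the separator of a tight separation.
\end{definition}

A cut may belong to many tight separations, because the components of $J$ minus the cut can be distributed between the sides in many ways.

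\begin{lemma}\label{reduce}
Every tight separation $\sigma$ has $x(\delta(\sigma)\cap(E-E_0))\ge1$. If $F\subseteq E-E_0$ covers every tight separation, then $E_0\cup F$ is feasible.
\begin{proof}
Suppose the separator of $\sigma$ contains $p$ vertices of $V$ and $2-p$ subdividing vertices. Restrict $\sigma$ to $V$. By \eqref{LP}, the edges covering the restriction have $x$-weight at least $3-p$. An edge of $E_0$ covering the restriction has its subdividing vertex in the separator of $\sigma$, so these edges contribute at most $2-p$. This proves the first claim.

If $E_0\cup F$ is not feasible, there is a separation $(A,X,B)$ of $V$ which separates a demand and is covered by at most $2-|X|$ edges of $E_0\cup F$. The demand has two paths in $E_0$, so it is covered by exactly $2-|X|$ edges of $E_0$ and by none of $F$. Add the subdividing vertices of these edges to $X$. Put each other subdividing vertex in $A$ if its edge has an end in $A$, and in $B$ otherwise. The result is a tight separation not covered by $F$.
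\end{proof}
\end{lemma}

\section{Crossing Cuts}

We first show that two tight separations can be uncrossed unless their cuts are entangled in a specific way. Recall that a block of $J$ is a maximal connected subgraph without a cut vertex, and that two blocks share at most one vertex.

\begin{lemma}\label{full}
Let $X$ be a cut separating a demand $s,t$ in $J$. Then $s$, $t$ and both vertices of $X$ lie on a common cycle of $J$. Each vertex of $X$ has neighbours in the components of $J-X$ containing $s$ and $t$.
\begin{proof}
Take two internally disjoint $s$--$t$ paths. Each meets $X$, so each contains exactly one vertex of $X$. Both claims follow.
\end{proof}
\end{lemma}

\begin{definition}
A cut $X$ \emph{crosses} a cut $Y$ if the two vertices of $Y$ lie in different components of $J-X$. In particular $X$ and $Y$ are then disjoint.
\end{definition}

\begin{lemma}\label{symmetric}
If $X$ crosses $Y$, then $Y$ crosses $X$, and both lie in one 2-connected block of $J$.
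\begin{proof}
Let $Y$ separate the demand $s,t$, and take the cycle constructed in Lemma \ref{full}. The vertices of $Y$ divide it into two paths, whose interiors lie in the components of $J-Y$ containing $s$ and $t$ respectively. Both paths join the vertices of $Y$, so both meet $X$. Hence $X$ has one vertex in each of these components, and $X\cup Y$ lies on the cycle.
\end{proof}
\end{lemma}

\begin{lemma}\label{nested}
Let $\sigma=(A,X,B)$ and $\sigma'=(C,Y,D)$ be tight separations whose cuts do not cross. Then some two opposite corners are tight and have separators $X$ and $Y$.
\begin{proof}
No edge of $J$ covers a corner, so we need only check separators and demands.

Suppose $X=Y$. Then every corner has separator $X$. Take a demand with $s\in A$ and $t\in B$. Since $s$ lies in $C$ or $D$, one of the corners at $A\cap C$ and $A\cap D$ separates $s,t$. The same argument applies to any two corners which are not opposite. So the corners which fail to be tight all lie in one opposite pair, and the other pair is as required.

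Suppose $X\ne Y$. Since the cuts do not cross, $Y-X$ lies in one component of $J-X$, and $X-Y$ lies in one component of $J-Y$. Name the sides so that $Y-X\subseteq B$ and $X-Y\subseteq D$. By \eqref{cornersep}, the corner at $A\cap D$ has separator $X$ and the corner at $B\cap C$ has separator $Y$.

Take a demand with $s\in A$ and $t\in B$. The component of $J-X$ containing $s$ lies in $A$, so it misses $Y$. By Lemma \ref{full} it has a neighbour in $X-Y\subseteq D$, so it lies in $D$. Thus $s\in A\cap D$, and the corner at $A\cap D$ separates $s,t$. Symmetrically, the corner at $B\cap C$ separates a demand.
\end{proof}
\end{lemma}

\section{Rings}

We now arrange the crossing cuts cyclically. The rings below are the polygons of Tutte's decomposition \cite{Tutte}, and they play the part of the rings in \cite{Wilkes}. We include proofs of the facts we need.

\begin{definition}
Let $\Gamma$ be a 2-connected block of $J$. A \emph{ring} in $\Gamma$ consists of $m\ge4$ distinct vertices $v_1,\dots,v_m$, its \emph{positions}, and subgraphs $S_1,\dots,S_m$, its \emph{segments}, with indices modulo $m$, such that:
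\begin{enumerate}
\item each segment is a single edge or is 2-connected, and their union is $\Gamma$;
\item $S_{i-1}\cap S_i$ is the single vertex $v_i$, and non-consecutive segments are disjoint.
\end{enumerate}
Rings differing by a rotation or reflection are the same. For distinct positions $v_i,v_j$, the \emph{arc} $(v_i,v_j)$ is the vertex set of $S_i\cup S_{i+1}\cup\dots\cup S_{j-1}$ with $v_i$ and $v_j$ removed. A \emph{chord} is a pair of non-consecutive positions. Two disjoint pairs \emph{interleave} if they alternate in the cyclic order.
\end{definition}

A segment remains connected when one vertex is removed. Hence if $\{u,v\}$ is a chord, the arcs $(u,v)$ and $(v,u)$ are the two components of $\Gamma-\{u,v\}$.

\begin{lemma}\label{ring}
Any two crossing cuts are interleaving chords of a ring.
\begin{proof}
Let the cuts be $X=\{a,c\}$ and $Y=\{b,d\}$, and let $\Gamma$ be the block given by Lemma \ref{symmetric}. Since $Y$ separates $a$ from $c$, these vertices are not adjacent. Every component of $\Gamma-X$ has both $a$ and $c$ as neighbours, so it contains $b$ or $d$. There are therefore exactly two components, one containing each. Let $H$ be the subgraph induced by $X$ and the component containing $b$.

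Neither $a$ nor $c$ is a cut vertex of $H$, whereas $b$ separates $a$ from $c$ in $H$. Every end block of $H$ contains $a$ or $c$, since otherwise its cut vertex would be a cut vertex of $\Gamma$. So $H$ has exactly two end blocks, and its blocks form a chain from $a$ to $c$, with $b$ as one of the junctions. The same holds on the other side, with $d$. The blocks of the two chains are the segments of the required ring.
\end{proof}
\end{lemma}

\begin{lemma}\label{unique}
A pair of vertices is a chord of at most one ring. Two consecutive positions of a ring do not form a chord of any ring. All rings can be listed in polynomial time.
\begin{proof}
A chord $X$ determines its block $\Gamma$. The segments are then the blocks of the two graphs obtained by adding $X$ to the components of $\Gamma-X$. So $X$ determines the ring, and we can list the rings by trying all pairs.

Consecutive positions are either adjacent or joined by three internally disjoint paths, two in their segment and one around the ring. The vertices of a chord are separated in $\Gamma$ by any interleaving chord, so they have neither property.
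\end{proof}
\end{lemma}

Any two positions of a ring can be combined, but not every combination matters to the network.

\begin{definition}
Distinct positions $u,v$ of a ring are \emph{far} if some demand has one vertex in $(u,v)$ and the other in $(v,u)$. Otherwise they are \emph{near}.
\end{definition}

Note that a demand having $u$ or $v$ as one of its vertices does not make $u,v$ far. For this reason nearness is not transitive.

\begin{lemma}\label{sides}
If the cut of a tight separation is a chord, then the two arcs of that chord lie in different sides, and its positions are far.
\begin{proof}
By Lemma \ref{full}, a demand separated by this separation lies in the same block as the chord. Each arc is connected and misses the cut, so it lies within one side. The two vertices of the demand therefore lie in different arcs.
\end{proof}
\end{lemma}

\begin{lemma}\label{corners}
Let $\sigma,\sigma'$ be tight separations with crossing cuts $\{a,c\}$ and $\{b,d\}$. Then one pair of opposite corners has separators $\{a,b\}$ and $\{c,d\}$, and the other has separators $\{b,c\}$ and $\{d,a\}$. A corner is tight if the two positions in its separator are far.
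\begin{proof}
Orient the ring of Lemma \ref{ring} so that $a,b,c,d$ occur in this order. By Lemma \ref{sides} we may write $\sigma=(A,X,B)$ and $\sigma'=(C,Y,D)$ with
\[
(a,c)\subseteq A,\qquad (c,a)\subseteq B,\qquad (b,d)\subseteq C,\qquad (d,b)\subseteq D.
\]
By \eqref{cornersep}, the corner at $A\cap C$ has separator $\{b,c\}$. Moreover
\[
(b,c)\subseteq A\cap C,\qquad (c,b)=(c,a)\cup(d,b)\subseteq B\cup D.
\]
So if $b,c$ are far, this corner separates a demand. It is covered by no edge of $J$, and is therefore tight. The other corners are treated in the same way.
\end{proof}
\end{lemma}

\section{The structure of a ring}

Fix a ring, and let $N$ be the graph on its positions whose edges are the near pairs. We will show that $N$ is built up from cliques, each attached to at most two earlier positions. This extends the familiar way in which an outerplanar graph is built up from single vertices.

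\begin{lemma}\label{clique}
If two edges of $N$ interleave, their four ends form a clique.
\begin{proof}
Let $a,b,c,d$ be in cyclic order, with $\{a,c\}$ and $\{b,d\}$ near. Suppose a demand has $s\in(a,b)$ and $t\in(b,a)$. Then $s$ lies in both $(a,c)$ and $(d,b)$, while $t$ lies in $(c,a)$ or in $(b,d)$. In the first case $a,c$ are far, and in the second $b,d$ are far. So $a,b$ are near. The remaining pairs follow by symmetry.
\end{proof}
\end{lemma}

\begin{lemma}\label{leaf}
Let $P$ be a non-empty set of positions. There is a non-empty clique $Q\subseteq P$ of $N$ such that at most two positions of $P-Q$ have a neighbour in $Q$, and each of these is adjacent to all of $Q$. It can be found in polynomial time.
\begin{proof}
We work in the subgraph of $N$ induced by $P$, with the induced cyclic order. If $|P|\le3$, take $Q$ to be a single position.

Otherwise, consider non-empty intervals $I$ of $P$ with $|I|\le|P|-2$. Call $I$ \emph{closed} if its only possible neighbours outside $I$ are the two positions flanking it. Equivalently, no edge interleaves with this flanking pair. Every interval of size $|P|-2$ is closed. Choose a minimal closed interval $I$, and let $\bar I$ consist of $I$ and its two flanking positions, in their linear order. We show that $Q=I$ works. This is clear if $|I|=1$, so we assume $|I|\ge2$ and prove that $\bar I$ is a clique.

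Let $w$ be the first element of $I$. Since $\{w\}$ is not closed, $w$ has a neighbour $w'\in\bar I$ lying beyond the successor of $w$. The interval strictly between $w$ and $w'$ is non-empty and properly contained in $I$, so it is not closed. Thus some edge interleaves with $ww'$, and by Lemma \ref{clique} there is a clique of size four containing $w$. Extend it to a maximal clique $K$. As $w\in I$, we have $K\subseteq\bar I$.

Let $p,q$ be consecutive in the cyclic order on $K$. We claim that no edge interleaves with $pq$. Suppose $yz$ does, with $y$ in the gap between $p$ and $q$ which contains no element of $K$. By Lemma \ref{clique}, $y$ is adjacent to $p$, $q$ and $z$. If $u\in K-\{p,q,z\}$, then $yz$ interleaves with one of $up$ and $uq$, so $y$ is adjacent to $u$ as well. Hence $K\cup\{y\}$ is a clique, contrary to maximality.

By the claim, a non-empty gap between successive elements of $K$ in $\bar I$ would be a closed interval properly contained in $I$. So $K$ is an interval of $\bar I$. By the claim again, the positions strictly between the first and last elements of $K$ form a closed interval contained in $I$. Minimality gives $K=\bar I$.
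\end{proof}
\end{lemma}

\begin{proposition}\label{colour}
In polynomial time, the positions of a ring can be partitioned into \emph{clusters}, and each cluster given one of the colours $1,2,3$, so that:
\begin{enumerate}
\item two positions of the same colour are near if and only if they lie in the same cluster;
\item any two distinct clusters can be named $Q,Q'$ so that each position in $Q$ is near either all or none of the positions in $Q'$.
\end{enumerate}
\begin{proof}
Apply Lemma \ref{leaf} repeatedly, removing the clique each time, and list the removed cliques in reverse order as $Q_1,Q_2,\dots$. These are the clusters. A position in $Q_1\cup\dots\cup Q_{h-1}$ is near all or none of $Q_h$, which gives (2). At most two such positions are near $Q_h$. So we can colour the clusters in order, giving $Q_h$ a colour used on neither of them. This gives (1).
\end{proof}
\end{proposition}

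\section{Uncrossable Families}

Apply Proposition \ref{colour} to every ring separately. A vertex may receive different colours in different rings. By Lemma \ref{unique}, however, each chord receives a well-defined unordered pair of colours.

\begin{definition}
For $1\le i\le j\le3$, let $\X_{ij}$ consist of the chords whose positions have colours $i$ and $j$, together with all pairs of vertices of $J$ which are not chords. For $F\subseteq E-E_0$, let $\F_{ij}(F)$ be the family of tight separations which have cut in $\X_{ij}$ and are not covered by $F$.
\end{definition}

Every pair of vertices belongs to some $\X_{ij}$. Furthermore, if two positions of a ring have colours $i$ and $j$ in that ring, then the pair belongs to $\X_{ij}$. Indeed, by Lemma \ref{unique} it is either a chord of that ring or not a chord at all.

The monochromatic families are uncrossable from the start.

\begin{lemma}\label{mono}
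For every $F$ and $i$, the family $\F_{ii}(F)$ is uncrossable.
\begin{proof}
Take two members. None of their corners is covered by $F$. If their cuts do not cross, Lemma \ref{nested} gives the result.

Otherwise the cuts are interleaving chords $\{a,c\}$ and $\{b,d\}$ of a ring, and all four positions have colour $i$. By Lemma \ref{sides} both chords are far, so neither lies within a cluster. Suppose that one of $\{a,b\},\{c,d\}$ lies within a cluster, and that one of $\{b,c\},\{d,a\}$ does too. These two pairs share a position, so three of $a,b,c,d$ lie in one cluster. But any three of them include $\{a,c\}$ or $\{b,d\}$, a contradiction.

Thus there are two opposite corners, neither of whose separators lies within a cluster. By Proposition \ref{colour}(1) both separators are far, so by Lemma \ref{corners} both corners are tight. Their separators belong to $\X_{ii}$, so both are members of $\F_{ii}(F)$.
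\end{proof}
\end{lemma}

The other families become uncrossable once the monochromatic ones have been covered.

\begin{lemma}\label{mixed}
Let $i<j$. If $\F_{ii}(F)$ and $\F_{jj}(F)$ are empty, then $\F_{ij}(F)$ is uncrossable.
\begin{proof}
As before, we need only consider two members whose cuts are interleaving chords $\{a,c\}$ and $\{b,d\}$. Name the positions so that $a,b$ have colour $i$ and $c,d$ have colour $j$.

The corner with separator $\{a,b\}$ is not covered by $F$. If $a,b$ were far, this corner would be tight by Lemma \ref{corners}, and would belong to $\F_{ii}(F)$. So $a,b$ are near, and hence lie in one cluster. In the same way $c,d$ lie in one cluster.

Apply Proposition \ref{colour}(2) to these two clusters. By symmetry we may suppose that each of $a,b$ is near both of $c,d$ or neither. By Lemma \ref{sides}, $a$ is far from $c$, and $b$ is far from $d$. Therefore $a$ is far from $d$, and $b$ is far from $c$. By Lemma \ref{corners}, the opposite corners with separators $\{d,a\}$ and $\{b,c\}$ are tight. Both separators belong to $\X_{ij}$, and neither corner is covered by $F$.
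\end{proof}
\end{lemma}

\section{The Algorithm}

We can now assemble the network, by covering the six families in a suitable order.

\begin{theorem}\label{main}
There is a deterministic polynomial-time algorithm which, given an instance with all requirements at most three, finds a feasible subgraph of cost at most $14\tau$.
\begin{proof}
Compute $E_0$ and $J$, list the rings of $J$, and colour them as in Proposition \ref{colour}. The graph $J$, its rings and their colours remain fixed from here on. Start with $F=\emptyset$, and for
\[
ij=11,\ 22,\ 33,\ 12,\ 13,\ 23
\]
in turn, use Theorem \ref{cover} to find a set of edges covering $\F_{ij}(F)$ and add it to $F$.

We check the hypotheses of Theorem \ref{cover}, with $E'=E-(E_0\cup F)$. The family is uncrossable, by Lemma \ref{mono} in the first three rounds and by Lemma \ref{mixed} in the last three. Its members are tight and are not covered by $F$, so Lemma \ref{reduce} shows that the restriction of $x$ to $E'$ may be taken as $y$. To find a member of least weight, consider each $X\in\X_{ij}$ and each demand $s,t$ disjoint from $X$. Delete $X$, give the edges of $J$ and $F$ infinite capacity, and compute a minimum $s$--$t$ edge cut. The edge cuts of finite capacity are exactly the members of $\F_{ij}(F)$ which have separator $X$ and separate $s,t$.

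Each round therefore takes polynomial time and adds cost at most $2\tau$. After the last round every tight separation is covered, so $E_0\cup F$ is feasible by Lemma \ref{reduce}. Its cost is at most $2\tau+6\cdot2\tau=14\tau$.
\end{proof}
\end{theorem}

In particular, the relaxation \eqref{LP} has integrality gap at most 14 when $k\le3$.

It is essential that the last three families are formed after the first three have been covered. Without this, a logarithmic number of families is needed, as in \cite{CK}. The proof of the next statement is the usual lower bound for the chromatic number of a shift graph \cite{EH}.

\begin{proposition}
For every $m\ge3$ there is a set of $m$ demands on a cycle $(V,E_0)$ of length $3m$ whose tight separations are not the union of fewer than $\log_2m$ uncrossable families.
\begin{proof}
Let the cycle be $u_1p_1v_1u_2p_2v_2\dots u_mp_mv_m$, with demands $u_i,v_i$. For $i<j$, let $\sigma_{ij}$ be the tight separation with cut $\{p_i,v_j\}$.

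If $i<j<l$, then the cuts of $\sigma_{ij}$ and $\sigma_{jl}$ cross. The corners with separators $\{p_j,v_j\}$ and $\{v_j,v_l\}$ separate no demand, and there is one of them in each opposite pair. So no uncrossable family of tight separations contains both $\sigma_{ij}$ and $\sigma_{jl}$.

Given $q$ such families containing all the tight separations, let $T_j$ be the set of those families which contain some $\sigma_{jl}$ with $l>j$. For $i<j$, a family containing $\sigma_{ij}$ lies in $T_i-T_j$. Thus $T_1,\dots,T_m$ are distinct, and $2^q\ge m$.
\end{proof}
\end{proposition}

Our argument does not extend directly to $k=4$. Consider a ring whose segments each consist of two parallel paths, with requirement four between consecutive positions. A cut of size three may consist of two vertices inside one segment and a position elsewhere. Its half-cuts have different sizes, so recombining like half-cuts from two crossing cuts gives corners of sizes two and four. These are not tight, and there is then no counterpart of our first three rounds.

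\section{Applications}

If the first two paths are already present, we may take them as $E_0$ and omit the use of Theorem \ref{two}. This gives a result on augmentation.

\begin{theorem}
Suppose we are given a graph, a set of pairs each joined by two internally disjoint paths in it, and a set of additional edges with nonnegative costs. The problem of adding a cheapest set of these edges, so that each pair is joined by three internally disjoint paths, has a 12-approximation.
\end{theorem}

We next allow some parts of the network to be immune to failure, in the spirit of the flexible connectivity model of \cite{AHM}. Suppose that each vertex and each edge of $G$ is designated \emph{safe} or \emph{unsafe}, and that certain pairs $s,t$ are assigned a number $f(s,t)\in\{0,1,2\}$. We seek a cheapest subgraph in which each such pair remains connected after the failure of any set of at most $f(s,t)$ unsafe vertices and edges, not including $s$ or $t$.

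\begin{theorem}
This problem has a 14-approximation if every edge is unsafe, and a 42-approximation in general.
\begin{proof}
Suppose first that every edge is unsafe. Replace each edge $e=uv$ by a path $u\,e_u\,e_v\,v$, whose middle edge costs $c_e$ and whose outer edges are free. Then replace each safe vertex by three copies with the same neighbours, joined to them by free edges, and let the first copy represent it in any pair. Give each pair the requirement $f(s,t)+1$. We may assume that all free edges are bought, so that solutions correspond to subsets of $E$.

A failure of an unsafe vertex or edge of $G$ is reproduced in the new graph by deleting that vertex or the corresponding middle edge. Conversely, suppose at most $f(s,t)$ vertices and edges of the new graph are deleted, not including the representatives of $s$ and $t$. Declare an edge of $G$ to fail if one of its new inner vertices or new edges is deleted, and an unsafe vertex to fail if it is deleted. There are at most $f(s,t)$ failures. Every safe vertex retains a copy, so any surviving $s$--$t$ path in $G$ lifts to a surviving path in the new graph. By Menger's Theorem the two instances have the same feasible solutions, and Theorem \ref{main} applies.

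In general, replace each safe edge by three unsafe parallel copies of the same cost. This multiplies the optimum by at most three, since two failures cannot destroy all the copies. From a solution of the new instance we obtain a solution of the old one, of no greater cost, by buying each edge of which some copy was bought.
\end{proof}
\end{theorem}

\end{document}
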